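\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\def\CP{{\mathbb C}{\mathbb P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\yt{\widetilde{y}}

\begin{document}

\title[Five fixed points in dimension eight]
{Hamiltonian circle actions with five fixed points in dimension eight:
a proof modulo five}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a Hamiltonian circle action on a closed $8$-dimensional
symplectic manifold $M$ has exactly five fixed points. By work of Godinho
and Sabatini, completed by Jang and Tolman, its isotropy weights are those
of a linear action on $\CP^4$. Their proof rests on a computer
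classification of labelled multigraphs. We give a short proof that uses
neither multigraphs nor a computer. By examining the points fixed by the
subgroup of order five, we show that $c_1(M)$ is divisible by five.
An argument of Hattori then determines the weights.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed $2n$-dimensional symplectic
manifold has at least $n+1$ fixed points, and the linear actions on $\CP^n$
show that this bound is sharp. Motivated by the Petrie conjecture \cite{P},
Tolman asked which cohomology rings and Chern classes occur for Hamiltonian
$S^1$-manifolds whose even Betti numbers are those of $\CP^n$ \cite{T}.
She answered the question in dimension six, where there are four
possibilities. In any dimension, Hattori showed that if there are $n+1$
fixed points and $c_1$ is $n+1$ times an integral class, then the isotropy
weights are those of a linear action on $\CP^n$ \cite{H}; see \cite{Lh} for
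a symplectic treatment.

In dimension eight with five fixed points, the problem was solved in two
steps. Godinho and Sabatini \cite{GS} recorded the weights in labelled
multigraphs. Under a positivity hypothesis on the multigraph, they reduced
the classification to a finite search, which they carried out by computer.
Jang and Tolman \cite{JT} then verified the hypothesis. The outcome is the
following theorem.

\begin{Theorem}\label{main}
Let $(M,\omega)$ be a closed $8$-dimensional symplectic manifold with a
Hamiltonian circle action that has exactly $5$ fixed points. Then the
isotropy weights at the fixed points are those of a linear action on
$\CP^4$. Moreover, $H^*(M;\Z) = \Z[y]/y^5$ and $c(TM) = (1+y)^5$, and the
equivariant cohomology ring and equivariant Chern classes of $M$ agree with
those of $\CP^4$ with this action.
\end{Theorem}

The purpose of this paper is to prove Theorem~\ref{main} directly, using
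only Morse theory and the classical localization formulas. Write
$c_1(M) = ky$, where $y$ generates $H^2(M;\Z)$. The key point,
Proposition~\ref{five}, is that $5$ divides $k$. If it did not, the
Hirzebruch genus would force $5$ to divide both $y^2$ and
$\int_M y\,c_3(M)$. The first divisibility implies that the subgroup
$\Z/(5)$ fixes a sphere of area one at each end of $M$. The second then
becomes a congruence on the isotropy submanifold $M^{\Z/(5)}$, and this
congruence fails whether that submanifold has dimension two, four or six.

Several ingredients come from earlier work. The two Chern number identities
in Lemma~\ref{chern} are known. They are used in \cite{GS}, and before that
in the study of K\"ahler fourfolds with the Betti numbers of $\CP^4$
\cite{W,LW,Y}. The idea of expanding $\int_M c_1c_{n-1}$ as a sum with one
term for each weight is central to \cite{GS}. Lemmas~\ref{pairing} and
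\ref{spheres} are standard; see \cite{H} and \cite{T}, respectively.
Proposition~\ref{weights} is a case of Hattori's theorem, and we follow his
method. We include proofs of all of these. What is new, to our knowledge,
is the argument of Section~\ref{s:five}. It replaces both the computer
classification in \cite{GS} and the positivity theorem in \cite{JT}.

\section{The localization tools}

In this section we state the classical results that we need, and apply them
to the manifold in Theorem~\ref{main}.

Let the circle act on a closed connected $2n$-dimensional symplectic
manifold $(X,\omega)$ with isolated fixed points and moment map $\phi$.
Choose an invariant compatible almost complex structure. Let
$w_{p1},\dots,w_{pn}$ be the {\bf isotropy weights} at a fixed point $p$,
and let $\lambda_p$ be the number of them that are negative. Write
$H^*_{S^1}(\mathrm{pt};\Z) = \Z[u]$. We normalize $\phi$ so that $[\omega]$
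has an equivariant extension that restricts to $-\phi(p)u$ at each $p$.

The function $\phi$ is Morse, its critical points are the fixed points, and
the index of $p$ is $2\lambda_p$ \cite{F,Ki}. Hence $H^*(X;\Z)$ is free and
concentrated in even degrees, and $b_{2i}(X)$ is the number of fixed points
of index $2i$. This number is positive for $0 \leq i \leq n$, since
$[\omega]^i \neq 0$. By the Leray--Hirsch theorem, a homogeneous basis of
$H^*(X;\Z)$ lifts to $H^*_{S^1}(X;\Z)$, and any homogeneous lift is a basis
over $\Z[u]$.

\begin{Theorem}\label{loc}
With $X$ as above, the following hold, where each sum is over the fixed
points.
\begin{enumerate}
\item \textup{\cite{AB,BV}} If $\alpha \in H^{2n}_{S^1}(X;\Z)$ and
$\alpha|_p = \alpha_p u^n$, then
$$\int_X \alpha = \sum_p \frac{\alpha_p}{\prod_j w_{pj}}.$$
\item \textup{\cite{AS,HY}} If $\alpha \in H^2_{S^1}(X;\Z)$ and
$\alpha|_p = \alpha_p u$, then
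$$\sum_p \frac{t^{\alpha_p}}{\prod_j (1-t^{w_{pj}})} \in \Z[t,t^{-1}].$$
\item \textup{\cite{HT,Lp}} The Hirzebruch genus
$\sum_i \chi^i(X)\,x^i$ satisfies
$$\sum_i \chi^i(X)\,x^i
= \sum_p \prod_j \frac{1+xt^{w_{pj}}}{1-t^{w_{pj}}}
= \sum_p (-x)^{\lambda_p}.$$
\end{enumerate}
\end{Theorem}

Part (2) is the fixed point formula for the index of the equivariant line
bundle with first Chern class $\alpha$. Part (3) gives
$\chi^i(X) = (-1)^i b_{2i}(X)$. In particular, the Todd genus $\chi^0(X)$
is $1$, and so Hirzebruch's formulas \cite{Hi} give
\begin{equation}\label{todd}
\int_X (c_1^2 + c_2) = 12 \ \text{ if } n = 2,
\qquad
\int_X c_1c_2 = 24 \ \text{ if } n = 3.
\end{equation}
If $n = 4$, set $A = 3c_2^2 + 4c_1^2c_2 - c_1^4$. The formulas then read
\begin{equation}\label{genus}
\begin{aligned}
720\,\chi^0(X) &= \int_X (A + c_1c_3 - c_4),\\
180\,\chi^1(X) &= \int_X (A - 14\,c_1c_3 - 31\,c_4);
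\end{aligned}
\end{equation}
see also \cite[\S 3]{GS}.

\begin{Lemma}\label{pairing}
Counted over all the fixed points of $X$, each integer $w$ occurs as a
weight exactly as many times as $-w$ does.
\end{Lemma}

\begin{proof}
Let $g_w = t^w/(1-t^w)$, so that $g_{-w} = -1-g_w$. Differentiating
Theorem~\ref{loc}(3) at $x=-1$ shows that $\sum_{p,j} g_{w_{pj}}$ is
constant. Hence so is $\sum_{w>0} \delta_w g_w$, where $\delta_w$ is the
multiplicity of $w$ minus that of $-w$. If some $\delta_w$ were nonzero,
the least such $w$ would give a nonzero coefficient of $t^w$ in the Taylor
series of this sum.
\end{proof}

From now on, $M$ is as in Theorem~\ref{main}. It is connected, because each
component contains at least five fixed points. For $0 \leq i \leq 4$ there
is exactly one fixed point $p_i$ of index $2i$, and $H^{2i}(M;\Z)\cong\Z$.
Let $w_{i1},\dots,w_{i4}$ be the weights at $p_i$, and let $\Gamma_i$ be
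their sum.

Rescale $\omega$ so that $y = [\omega]$ generates $H^2(M;\Z)$, translate
$\phi$ so that $\phi(p_0) = 0$, and set $a_i = \phi(p_i)$. Let
$\yt \in H^2_{S^1}(M;\Z)$ be the lift of $y$ that vanishes at $p_0$. Then
$\yt|_{p_i} = -a_iu$, so each $a_i$ is an integer. Define $k \in \Z$ by
$c_1(M) = ky$. The equivariant first Chern class is $k\yt + \Gamma_0u$,
and therefore
\begin{equation}\label{gamma}
\Gamma_i = \Gamma_0 - ka_i \quad \text{for all } i.
\end{equation}
Since $\Gamma_0 > 0 > \Gamma_4$ and $a_4 > 0$, we have $k > 0$.

\begin{Lemma}\label{spheres}
We have $0 = a_0 < a_1 < a_2 < a_3 < a_4$. Moreover, $M$ contains invariant
oriented topological spheres $S_-$ and $S_+$ with $\int_{S_\pm} y = 1$
such that
\begin{itemize}
\item $S_-$ contains $p_0$ and $p_1$ and is fixed pointwise by $\Z/(a_1)$;
\item $S_+$ contains $p_3$ and $p_4$ and is fixed pointwise by
$\Z/(a_4-a_3)$.
\end{itemize}
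\end{Lemma}

\begin{proof}
If $a_i = a_l$ for some $l \neq i$, then $\prod_{j \neq i}(\yt + a_ju)$
vanishes at every fixed point. Theorem~\ref{loc}(1) then gives
$\int_M y^4 = 0$, which is false. So the $a_i$ are distinct.

The connected set $\{\phi < a_1\}$ contains no critical point of index $1$
or $2$, so its first and second cohomology vanish. On this set $\yt$ is
therefore a multiple of $u$, and hence is zero. Thus $p_0$ is the only
fixed point below $p_1$.

Let $-s$ be the negative weight at $p_1$. For an invariant metric, the
descending manifold of $p_1$ is a copy of $\C$ on which the circle acts
with weight $-s$, and its flow lines end at $p_0$. Its closure $S_-$ is
therefore equivariantly homeomorphic to a round sphere rotated with speed
$s$. It is the $2$-skeleton of the Morse cell decomposition, which has only
even cells, so it generates $H_2(M;\Z)$ and $\int_{S_-} y = \pm 1$.
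Localization on the round sphere gives $\int_{S_-} y = a_1/s > 0$. Hence
$\int_{S_-} y = 1$ and $s = a_1$. The remaining claims follow by reversing
the action.
\end{proof}

\begin{Lemma}\label{chern}
We have $\int_M c_1c_3 = 50$, and $c_1^2$ is divisible by $5$ in
$H^4(M;\Z)$.
\end{Lemma}

\begin{proof}
Substituting $\chi^0(M) = 1$, $\chi^1(M) = -1$ and $\int_M c_4 = 5$ into
\eqref{genus} gives
$$\int_M c_1c_3 = 50 \quad\text{and}\quad \int_M A = 675.$$
Let $z$ generate $H^4(M;\Z)$, and write $c_1^2 = rz$ and $c_2 = bz$. By
Poincar\'e duality $\int_M z^2 = \pm1$, so
$$\pm 675 = 3b^2 + 4rb - r^2 = 7b^2 - (r-2b)^2.$$
Since $7$ is not a square modulo $5$, both $b$ and $r - 2b$ are divisible
by $5$. Hence so is $r$.
\end{proof}

\section{The main technical result}\label{s:five}

This section is devoted to the following proposition. All congruences in it
are modulo $5$.

\begin{Proposition}\label{five}
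The integer $k$ is divisible by $5$.
\end{Proposition}

\begin{proof}
Dividing the circle by the kernel of the action does not change $k$, so we
may assume that the action is effective. Suppose that $5 \nmid k$. Then by
Lemma~\ref{chern},
\begin{equation}\label{assume}
y^2 \in 5H^4(M;\Z) \quad\text{and}\quad \int_M y\,c_3(M) \equiv 0.
\end{equation}

\smallskip
\noindent{\em Step 1: every $a_i$ is divisible by $5$.}
By \eqref{assume}, there are a class $\zeta \in H^4_{S^1}(M;\Z)$ and
integers $\beta,\gamma$ with $\yt^2 = 5\zeta + \beta u\yt + \gamma u^2$.
Restricting to $p_i$ gives $a_i^2 + \beta a_i - \gamma \equiv 0$. So the
$a_i$ lie in at most two residue classes, one of which is that of
$a_0 = 0$. If the claim failed, then between one and four of the $a_i$
would have the same nonzero residue and the others would have residue zero.
This would give $\sum_i a_i \not\equiv 0$. But $\sum_i \Gamma_i = 0$ by
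Lemma~\ref{pairing}, so \eqref{gamma} gives $k\sum_i a_i = 5\Gamma_0$, and
hence $\sum_i a_i \equiv 0$.

\smallskip
\noindent{\em Step 2: a congruence on the isotropy submanifold.}
Let $\mathcal N$ be the set of components of $M^{\Z/(5)}$ of positive
dimension. Each $N \in \mathcal N$ is a closed symplectic manifold with a
Hamiltonian circle action. Its dimension $2d$ is at most $6$, because the
action on $M$ is effective. The weights of $N$ at a fixed point $p_i \in N$
are the $w_{ij}$ that are divisible by $5$. Define the integer
$$I(N) = \int_N y\,c_{d-1}(N).$$
By Theorem~\ref{loc}(1),
$$\int_M y\,c_3(M) = -\sum_{i,j} \frac{a_i}{w_{ij}}
\quad\text{and}\quad
\sum_{N \in \mathcal N} I(N)
= -\sum_{i,j \,:\, 5 \mid w_{ij}} \frac{a_i}{w_{ij}}.$$
By Step 1, the difference of these two integers is a sum of fractions whose
numerators are divisible by $5$ and whose denominators are not. So the
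difference is divisible by $5$, and \eqref{assume} gives
\begin{equation}\label{key}
\sum_{N \in \mathcal N} I(N) \equiv 0.
\end{equation}

\smallskip
\noindent{\em Step 3: the congruence is impossible.}
By Step 1 and Lemma~\ref{spheres}, both $S_-$ and $S_+$ lie in
$M^{\Z/(5)}$. Each $N \in \mathcal N$ contains at least two fixed points,
and so contains one other than $p_2$. Therefore {\em each
$N \in \mathcal N$ contains $S_-$ or $S_+$}. Note also that if some
$N \in \mathcal N$ contains at least four fixed points, then
$\mathcal N = \{N\}$, and so $I(N) \equiv 0$ by \eqref{key}. There are
three cases.

\smallskip
(a) {\em Every $N \in \mathcal N$ has dimension $2$.} Then
$\mathcal N = \{S_-,S_+\}$, and the sum in \eqref{key} is $1 + 1 = 2$.
This is a contradiction.

\smallskip
(b) {\em Some $N \in \mathcal N$ has dimension $6$.} It has
$2 + 2b_2(N)$ fixed points, so $b_2(N) = 1$ and there are four of them.
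Thus $I(N) \equiv 0$. Since $N$ contains a sphere on which $y$ has integral
$1$, the restriction of $y$ generates $H^2(N;\Z)$. Hence $c_1(N)$ is an
integer multiple of $y$, and $I(N)$ divides $\int_N c_1(N)c_2(N) = 24$.
This is a contradiction.

\smallskip
(c) {\em Some $N \in \mathcal N$ has dimension $4$.} Consider the
unimodular lattice $H^2(N;\Z)$ with its intersection form. It contains $y$,
the class $K = c_1(N)$, and the Poincar\'e dual $e$ of a sphere
$S_\pm \subset N$. We have $y \cdot e = 1$, and $y \cdot y \equiv 0$ by
\eqref{assume}. This is impossible if the lattice has rank $1$. Since $N$
has $2 + b_2(N)$ fixed points, the rank is $2$ or $3$, and $N$ has four or
five fixed points. Therefore $y \cdot K = I(N) \equiv 0$. Moreover,
$\int_N c_2(N)$ is $4$ or $5$, so $K \cdot K$ is $8$ or $7$ by
\eqref{todd}. The Gram determinant of $y,e,K$ is thus congruent to
$$\det\begin{pmatrix} 0 & 1 & 0\\ 1 & * & *\\ 0 & * & K\cdot K \end{pmatrix}
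= -K \cdot K \equiv \pm 2.$$
However, the Gram determinant of three vectors in a unimodular lattice of
rank at most $3$ is a square up to sign (possibly zero), and so is
congruent to $0$ or $\pm1$. This is again a contradiction.
\end{proof}

\section{Consequences for the isotropy weights}

Since $k > 0$, Proposition~\ref{five} implies that $k \geq 5$. We now use
Hattori's method \cite{H} to read off the weights.

\begin{Proposition}\label{weights}
For each $i$, the multiset of weights at $p_i$ is
$\{a_j - a_i \mid j \neq i\}$.
\end{Proposition}

\begin{proof}
Let $D_i = \prod_j (1 - t^{w_{ij}})$ and $f_q = \sum_i t^{-qa_i}/D_i$.
Theorem~\ref{loc}(3) with $x=0$ gives $f_0 = 1$. Now let
$1 \leq q \leq 4$. By Theorem~\ref{loc}(2) applied to $q\yt$, the function
$f_q$ is a Laurent polynomial. By \eqref{gamma}, for positive real
$t \neq 1$ we have
$$t^{q\Gamma_0/k} f_q
= \sum_i \prod_j \frac{(t^{w_{ij}})^{q/k}}{1 - t^{w_{ij}}}.$$
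Because $0 < q/k < 1$, every factor on the right tends to $0$ both as
$t \to 0$ and as $t \to \infty$. A nonzero finite linear combination of
real powers of $t$ cannot do this, so $f_q = 0$.

It follows that $\sum_l F(t^{-a_l})/D_l = F(0)$ for every polynomial $F$ of
degree at most $4$ with coefficients in $\Q(t)$. Taking
$F(x) = \prod_{j \neq i}(1 - t^{a_j}x)$, we obtain
\begin{equation}\label{product}
\prod_{j} (1 - t^{w_{ij}}) = \prod_{j \neq i} (1 - t^{a_j - a_i}).
\end{equation}

Let $W_i$ be the multiset of weights at $p_i$, and let
$V_i = \{a_j - a_i \mid j \neq i\}$. In \eqref{product}, rewrite each
factor $1-t^w$ with $w<0$ as $-t^w(1-t^{|w|})$. Comparing orders at $t=0$
shows that the negative elements of $W_i$ and of $V_i$ have the same sum.
It then follows that
$\prod_{w \in W_i}(1-t^{|w|}) = \prod_{v \in V_i}(1-t^{|v|})$. Hence $W_i$
and $V_i$ have the same multiset of absolute values: the lowest nonconstant
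term identifies the smallest one, and we can cancel that factor and repeat.

By Lemma~\ref{spheres}, $V_i$ has exactly $i$ negative elements, as does
$W_i$. If $i \neq 2$, then one of the two signs occurs at most once, so the
previous paragraph implies that $W_i = V_i$. Finally, the multiset union of
the $V_i$ is invariant under $w \mapsto -w$, and by Lemma~\ref{pairing} so
is that of the $W_i$. Therefore, for each $w$, the difference between the
multiplicities of $w$ and $-w$ is the same in $W_2$ as in $V_2$. The sum of
these multiplicities is also the same, so $W_2 = V_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{weights}, the weights of $M$ are those of the linear
action on $\CP^4$ induced by the embedding
$\lambda \mapsto \operatorname{diag}(\lambda^{a_0+1},\dots,\lambda^{a_4+1})$
of $S^1$ in $U(5)$.

Applying Theorem~\ref{loc}(1) to $\prod_{j \neq 0}(\yt + a_ju)$ now gives
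$\int_M y^4 = 1$. So $y^i$ is primitive for $0 \leq i \leq 4$, and
$H^*(M;\Z) = \Z[y]/y^5$. Consequently, $1,\yt,\dots,\yt^4$ is a basis of
$H^*_{S^1}(M;\Z)$ over $\Z[u]$. Since the five $a_i$ are distinct, an
equivariant class is determined by its restrictions to the fixed points.
Comparing these restrictions, we find that
$$H^*_{S^1}(M;\Z) = \Z[u,\yt]\Big/\prod_{j=0}^4(\yt + a_ju)
\quad\text{and}\quad
c^{S^1}(TM) = \prod_{j=0}^4 (1 + \yt + a_ju).$$
The same formulas hold for $\CP^4$ with the action above. Setting $u = 0$
gives $c(TM) = (1+y)^5$.
\end{proof}

\end{document}
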